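# Exponential Lower Bounds on Proof Length in Logics of Probability

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the standard calculi for reasoning about probability require exponentially long proofs. There are explicit valid formulae of size $N$, built from statements $P(A)\ge 1/2$ with $A$ propositional, whose derivations in the calculus of Fagin, Halpern and Megiddo need $2^{\Omega(N/\log N)}$ lines. The bound is unconditional and optimal up to the logarithm in the exponent. It persists when all propositional and real-algebraic reasoning is free, when probabilities may be nested, and when any finite set of sound schematic rules is added. With a substitution rule or with introspection axioms, the same formulae have derivations with $O(N^2)$ lines. We also prove exponential lower bounds for the modal logics K5 and KD5, which completes the comparison of extended Frege and substitution Frege systems for the modal cube.

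## 1 Introduction

A central problem of proof complexity is to prove superpolynomial lower bounds on the length of Hilbert-style, or *Frege*, derivations. For classical logic this is a long-standing open problem. For intuitionistic logic and for modal logics such as K and S4 it was solved by Hrubeš [Hru07a, Hru07b, Hru09]. His argument turns the modal axioms in a derivation into Horn clauses, and hence into a monotone circuit. It does not carry over to *logics of probability*, whose characteristic axiom

$$(\mathsf{Add})\quad P(A\wedge B)+P(A\wedge\neg B)=P(A)$$

is a linear equation.

The standard calculus for such a logic is due to Fagin, Halpern and Megiddo [FHM90]. It combines the axioms of finitely additive probability with all propositional tautologies and all valid formulae about linear inequalities. Every invalid formula of this logic has a small countermodel, whereas the completeness proof produces derivations of exponential length. Do derivations of polynomial length always exist? Even the assumption $\mathsf{NP}\neq\mathsf{coNP}$ gives no immediate answer, because recognising the axioms is already coNP-hard. To our knowledge, no superpolynomial lower bound was known for this calculus, and no unconditional one for the related calculi of [Sco64, FH94, HM01].

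In this article we answer the question negatively. Writing $N$ for the size of the formula to be derived, we show that

- certain explicit formulae need $2^{\Omega(N/\log N)}$ lines in the calculus of [FHM90], and in every extension of it by finitely many sound schematic rules, while $2^{O(N)}$ lines suffice for every valid formula of its language;
- the same formulae need only $O(N^2)$ lines once a substitution rule or introspection axioms are available.

Informally, a derivation has two layers. One layer establishes linear inequalities between probabilities of events, and the other reasons about the resulting numbers. We count only the inequalities that pass from the first layer to the second. Our formulae assert exponentially many inequalities at once, and the choice among them is made in the numerical layer. If a derivation invokes too few inequalities, then some distribution with *negative* weights satisfies all of them and still refutes the conclusion. The number of inequalities needed to exclude such distributions turns out to be the nonnegative rank of a matrix, up to a linear additive term.

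**Related Work.** The closest earlier work is that of Hrubeš, from whom we take the idea of evaluating a derivation at an artificial world that obeys only the axioms actually used. Jeřábek [Jeř09] extended his bounds to all transitive modal and superintuitionistic logics of infinite branching, and showed that the substitution rule gives an exponential speed-up there. The bounds stated in these papers have the form $2^{N^{\varepsilon}}$ for a small $\varepsilon>0$. Later work treats substructural and linear logics [Jal21, AJ26] and, conditionally, logics of bounded branching [Jeř23]. Surveys can be found in [BK12, Akb25].

The valid linear inequalities between probabilities of given events describe a correlation polytope [Pit91]. Yannakakis [Yan91] showed that the least number of inequalities in a description of a polytope with auxiliary variables is a nonnegative rank, and our use of Farkas' lemma follows his. Exponential bounds for the correlation polytope were proved by Fiorini et al. [FMP+15], with a short proof by Kaibel and Weltge [KW15]. For our strongest bound we use a theorem of Göös, Jain and Watson [GJW18]. We prove no new bound on nonnegative rank. Our contribution is the reduction, with only linear overhead, from nonnegative rank to the length of derivations of a single formula.

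**Preliminaries and Notation.** We use a language large enough to contain those of the calculi mentioned above. *Formulae* and *terms* are given by

$$A::=p\mid\bot\mid A\wedge A\mid A\vee A\mid A\to A\mid t\ge t,\qquad t::=c\mid P(A)\mid t+t\mid t\cdot t,$$

where $p$ is a propositional variable and $c$ a real constant. The symbols $\neg,\top,\leftrightarrow,\le,=$ and subtraction are the usual abbreviations. We write $\mathsf LA$ for $P(A)\ge 1/2$. The *size* $|A|$ is the number of symbols of $A$, where a variable or constant counts as one symbol.

A formula is *propositional* if it contains no terms. It is *flat* if $P$ is applied only to propositional formulae and every variable occurrence lies in the scope of $P$. A *threshold formula* is a Boolean combination of formulae $\mathsf LA$ with $A$ propositional. The language of [FHM90] that we refer to consists of flat formulae with linear terms and contains the threshold formulae. We identify truth values with $0$ and $1$.

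A *model* consists of a finite nonempty set of states, a valuation of the variables at each state, and for each state $w$ a probability distribution $\pi_w$ on the states. At $w$, the term $P(A)$ denotes the $\pi_w$-probability of the set of states where $A$ holds. The remaining clauses are the obvious ones. A formula is *valid* if it holds at every state of every model, and *satisfiable* if it holds at some state of some model.

The *nonnegative rank* $\mathrm{rk}_+(M)$ of a nonnegative matrix $M$ is the least number of nonnegative vectors such that every row of $M$ is a nonnegative linear combination of them.

## 2 Calculi for Probability

We first separate the reasoning that treats probabilities as mere numbers from the reasoning that uses their meaning.

**Definition 2.1** (Readings)**.** A *reading* assigns a truth value to every variable and a real number to every term $P(A)$, with no constraints. It determines the truth value of every formula, the outermost terms $P(A)$ being treated as unanalysed. A formula is an *arithmetical consequence* of a set $\Gamma$ if it is true in every reading that satisfies $\Gamma$.

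Every state of a model induces a reading. Hence arithmetical consequences of valid formulae are valid.

**Definition 2.2** (Linear laws)**.** A *linear law* is a valid formula of the form
$$c_0+c_1P(A_1)+\dots+c_lP(A_l)\ge0 .$$
The *law number* $\mathrm{lw}(A)$ is the least number of linear laws of which $A$ is an arithmetical consequence, or $\infty$ if no finite number suffices.

Neither the length of a law nor the complexity of the formulae $A_i$ is restricted.

By a *calculus* we mean any set of inferences, each with finitely many premisses and one conclusion. Axioms are inferences without premisses. A *derivation* is a sequence of formulae, called *lines*, each inferred from earlier ones. Lines may be reused and may be arbitrarily large. Our reference calculus $\mathsf{PL}$ is given in Figure 1. It is the calculus of [FHM90], extended to nested probabilities as in [FH94] and to polynomial terms.

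Figure 1: The calculus $\mathsf{PL}$

$$\begin{array}{ll}
(\mathsf{Arith}) & \text{every formula that is true in all readings}\\
(\mathsf{Pos}) & P(A)\ge0\\
(\mathsf{Norm}) & P(\top)=1\\
(\mathsf{Add}) & P(A\wedge B)+P(A\wedge\neg B)=P(A)
\end{array}$$

$$\frac{A\leftrightarrow B}{P(A)=P(B)}\ \mathsf{Eq}\qquad\qquad\frac{A\qquad A\to B}{B}\ \mathsf{MP}$$

The lower bound will depend on only one property of a calculus.

**Definition 2.3** (Bounded calculi)**.** A calculus is *$K$-bounded* if, for each of its inferences with valid premisses, the conclusion is an arithmetical consequence of the premisses and at most $K$ linear laws. It is *bounded* if it is $K$-bounded for some integer $K\ge1$.

**Lemma 2.4.** *If $A$ has a derivation with $\ell$ lines in a $K$-bounded calculus, then $\mathrm{lw}(A)\le K\ell$.*

*Proof.* By induction on $i$, the first $i$ lines are arithmetical consequences of a common set of at most $Ki$ linear laws. In particular they are valid, so Definition 2.3 applies to the next inference. □

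The calculus $\mathsf{PL}$ is $2$-bounded: $\mathsf{Arith}$ and $\mathsf{MP}$ need no law, $\mathsf{Pos}$ needs one, and each equation needs two. The same holds for the calculus of [FHM90]. A finite union of bounded calculi is bounded, and we may also add *all* linear laws as axioms.

**Example 2.5.** Scott's cancellation axioms [Sco64] have the form
$$\bigwedge_{i<l}P(A_i)\ge P(B_i)\ \to\ P(B_l)\ge P(A_l),$$
where the $A_i,B_i$ are propositional and every assignment satisfies equally many $A_i$ as $B_i$. Although $l$ is unbounded, each such axiom is an arithmetical consequence of the single law $\sum_iP(B_i)-\sum_iP(A_i)\ge0$.

Boundedness does not depend on a fortunate choice of axioms. A *Frege rule* consists of all substitution instances of an inference $A_1,\dots,A_j\,/\,A_0$. It is *sound* if $A_0$ holds throughout every model in which $A_1,\dots,A_j$ hold throughout. Its *width* is the number of distinct terms $P(C)$ that occur in $A_0,\dots,A_j$ outside the scope of any other $P$.

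**Proposition 2.6** (Frege rules are bounded)**.** *Every set of sound Frege rules of width at most $w$ is $(2^{w+1}+2w+2)$-bounded.*

*Proof.* Consider such a rule, with outermost terms $P(C_1),\dots,P(C_w)$, and a substitution $\sigma$ such that $\sigma A_1,\dots,\sigma A_j$ are valid. For $I\subseteq\{1,\dots,w\}$ put
$$D_I:=\bigwedge_{i\in I}\sigma C_i\wedge\bigwedge_{i\notin I}\neg\sigma C_i .$$
We use the following laws, counting each equation twice:

- $P(D_I)\ge0$ for every $I$, and $-P(D_I)\ge0$ whenever $D_I$ is unsatisfiable;
- $\sum_IP(D_I)=1$, and $P(\sigma C_i)=\sum_{I\ni i}P(D_I)$ for every $i$.

Let $\rho$ be a reading that satisfies these laws and the premisses. For each satisfiable $D_I$ choose a model with a state $v_I$ satisfying it, and take the disjoint union of these models. Change the valuation so that each variable $p$ holds where $\sigma p$ held before. Then every formula $B$ holds where $\sigma B$ held before. In particular, $A_1,\dots,A_j$ hold at all states.

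Now add a state $v$ to which every state gives probability zero. Let $\pi_v(v_I):=\rho(P(D_I))$, and let $p$ hold at $v$ iff $\rho$ satisfies $\sigma p$. By the laws, $\pi_v$ is a probability distribution, and $P(C_i)$ has the value $\rho(P(\sigma C_i))$ at $v$. Hence, for $0\le h\le j$, the formula $A_h$ holds at $v$ iff $\rho$ satisfies $\sigma A_h$. Thus $A_1,\dots,A_j$ hold throughout the enlarged model. By soundness $A_0$ holds at $v$, so $\rho$ satisfies $\sigma A_0$. □

## 3 Formulae from Matrices

We now show how one short threshold formula can assert exponentially many linear inequalities. These are given as the rows of a matrix.

**Definition 3.1** (Presentations)**.** Let $M$ be a nonnegative matrix with rows $a\in\{0,1\}^m$ and columns $b\in\{0,1\}^n$. A *presentation* of $M$ is a list $\Pi=(C_k,E_k)_{k=1}^d$, with $d\ge2$ even, of propositional formulae $C_k(y_1,\dots,y_m)$ and $E_k(x_1,\dots,x_n)$ such that
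$$M(a,b)=\sum_{k=1}^d(-1)^k\,C_k(a)\,E_k(b).$$
Its *size* is $\sum_k(|C_k|+|E_k|)$.

A sum of such products with arbitrary signs can be made alternating by pairing each summand with $(\bot,\bot)$. This changes the size by at most a constant factor.

A threshold formula cannot add probabilities. We therefore arrange the summands in a cycle and place an auxiliary event between each two neighbours. The auxiliary events cancel in the alternating sum.

**Definition 3.2** (The formula $\Theta_\Pi$)**.** Let $f,u,s_1,\dots,s_d$ be fresh variables. Put
$$S_k:=\begin{cases}\neg f\wedge u\wedge s_k&\text{if $k$ is even,}\\ \neg f\wedge\neg u\wedge s_k&\text{if $k$ is odd,}\end{cases}$$
for $1\le k\le d$, and $S_0:=S_d$. For $1\le k\le d$ define
$$\begin{aligned}
F_k^0&:=S_{k-1}\vee S_k, &\qquad F_k^1&:=S_{k-1}\vee S_k\vee(f\wedge E_k),\\
\widehat C_k&:=C_k(\mathsf Ly_1,\dots,\mathsf Ly_m), &\qquad H_k&:=(\widehat C_k\wedge\mathsf LF_k^1)\vee(\neg\widehat C_k\wedge\mathsf LF_k^0).
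\end{aligned}$$
Finally, let
$$\Theta_\Pi:=\bigwedge_{k\text{ odd}}H_k\ \to\bigvee_{k\text{ even}}H_k .$$

This is a threshold formula whose size is linear in that of $\Pi$. We will evaluate it under distributions that may have negative weights.

**Definition 3.3** (Signed distributions)**.** Let $\mathcal A$ be the set of assignments to the variables $x_i,y_i,f,u,s_k$. We regard $\omega\in\mathcal A$ as a model with one state, in which all other variables are false. Thus *every* formula $A$ has a truth value $A(\omega)$, and $P(A)$ denotes $A(\omega)$ in this model.

A *signed distribution* is a function $\mu:\mathcal A\to\mathbb R$ with $\sum_\omega\mu(\omega)=1$. We put $\mu(A):=\sum_\omega A(\omega)\mu(\omega)$, and identify $\mu$ with the reading that gives $P(A)$ the value $\mu(A)$ and makes all variables false.

For $b\in\{0,1\}^n$ let $X_b$ be the conjunction of $f$ and the literals stating that $x=b$. Given a signed distribution $\mu$, let $a\in\{0,1\}^m$ record the truth values of $\mathsf Ly_1,\dots,\mathsf Ly_m$, and put $h_k:=\mu\big(F_k^{C_k(a)}\big)$. Then $H_k$ is true iff $h_k\ge1/2$. Since $S_{k-1}$, $S_k$ and $f$ are pairwise incompatible,

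$$\mu(F_k^i)=\mu(S_{k-1})+\mu(S_k)+i\cdot\sum_bE_k(b)\,\mu(X_b)\qquad(i=0,1).\tag{1}$$

As $d$ is even and $S_0=S_d$, it follows that

$$\sum_{k=1}^d(-1)^kh_k=\sum_bM(a,b)\,\mu(X_b).\tag{2}$$

**Lemma 3.4** (Validity)**.** *The formula $\Theta_\Pi$ is valid.*

*Proof.* Since $\Theta_\Pi$ is flat, its truth value at a state $w$ is its truth value under the distribution $\mu\ge0$ that $\pi_w$ induces on $\mathcal A$. If it were false, we would have $h_k\ge1/2$ for odd $k$ and $h_k<1/2$ for even $k$. The left side of (2) would then be negative, while the right side is nonnegative. □

The next lemma is a converse: any signed weighting of the columns that violates a row of $M$ extends to a refutation of $\Theta_\Pi$. The extension adds only nonnegative weight. Let $\omega_b\in\mathcal A$ be the assignment with $f$ true, $x=b$, and all other variables false. Note that $\omega_b$ does not depend on the row. For a real vector $\nu$ indexed by $\{0,1\}^n$, let $\nu^*:\mathcal A\to\mathbb R$ take the value $\nu(b)$ at $\omega_b$ and zero elsewhere.

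**Lemma 3.5** (Signed refutations)**.** *Suppose that $\sum_bM(a,b)\nu(b)<0$ for some $a$. Then there are $\varepsilon>0$ and $\tau:\mathcal A\to\mathbb R_{\ge0}$ such that $\varepsilon\nu^*+\tau$ is a signed distribution under which $\Theta_\Pi$ is false.*

*Proof.* After multiplying $\nu$ by a suitable $\varepsilon>0$, we may assume that $\sum_b|\nu(b)|\le1/(20d)$. Put
$$\gamma_k:=C_k(a)\sum_bE_k(b)\nu(b),\qquad \delta:=-\frac1d\sum_{k=1}^d(-1)^k\gamma_k .$$
The hypothesis says that $\delta>0$. Both $|\gamma_k|$ and $\delta$ are at most $1/(20d)$. Define $z_0:=1/4$, and define $z_1,\dots,z_d$ successively by

$$z_{k-1}+z_k+\gamma_k=\tfrac12-(-1)^k\delta .\tag{3}$$

Then $|z_k-\frac14|\le|z_{k-1}-\frac14|+\frac1{10d}$, so all $z_k$ lie in $[\frac3{20},\frac7{20}]$. Multiplying (3) by $(-1)^k$ and summing over $k$ gives $z_d-z_0-d\delta=-d\delta$. Hence $z_d=z_0$.

Let $\kappa:=1-\sum_b\nu(b)$. Then $\kappa\ge39/40$, and so $0\le 2z_k/\kappa\le1$. Let $\tau$ be $\kappa$ times the product distribution on $\mathcal A$ in which

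- $f$ and all $x_i$ are false, and $y=a$;
- $u$ is true with probability $1/2$;
- $s_k$ is true with probability $2z_k/\kappa$.

Then $\mu:=\nu^*+\tau$ has total weight $1$. We have $\mu(y_i)=\kappa a_i$, so the truth values of the formulae $\mathsf Ly_i$ are given by $a$. Moreover, $\mu(X_b)=\nu(b)$, and $\mu(S_k)=z_k$ for $0\le k\le d$. By (1) and (3) we obtain $h_k=\frac12-(-1)^k\delta$. Thus $H_k$ is true exactly for odd $k$, and $\Theta_\Pi$ is false. □

## 4 Linear Laws and Nonnegative Rank

We can now determine the law number of $\Theta_\Pi$ almost exactly.

**Theorem 4.1** (Law number and nonnegative rank)**.** *For every presentation $\Pi=(C_k,E_k)_{k=1}^d$ of a nonnegative matrix $M$,*
$$\mathrm{rk}_+(M)\ \le\ \mathrm{lw}(\Theta_\Pi)\ \le\ \mathrm{rk}_+(M)+4d .$$

*Proof.* For the lower bound, let $\Theta_\Pi$ be an arithmetical consequence of the linear laws
$$c_{j0}+\sum_ic_{ji}P(A_{ji})\ge0\qquad(1\le j\le J).$$
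Define $g_j:\mathcal A\to\mathbb R$ by $g_j(\omega):=c_{j0}+\sum_ic_{ji}A_{ji}(\omega)$. This is the value of the left side of the $j$-th law in the one-state model $\omega$. As the law is valid, $g_j\ge0$. Under a signed distribution $\mu$, the same left side has the value $\sum_\omega g_j(\omega)\mu(\omega)$.

Put $v_j(b):=g_j(\omega_b)$. We claim that every row of $M$ is a nonnegative combination of the nonnegative vectors $v_1,\dots,v_J$. If row $a$ is not, Farkas' lemma gives a vector $\nu$ with
$$\sum_bv_j(b)\nu(b)\ge0\quad(1\le j\le J),\qquad\sum_bM(a,b)\nu(b)<0 .$$
Let $\mu=\varepsilon\nu^*+\tau$ be given by Lemma 3.5. For every $j$,
$$\sum_\omega g_j(\omega)\mu(\omega)=\varepsilon\sum_bv_j(b)\nu(b)+\sum_\omega g_j(\omega)\tau(\omega)\ge0 .$$
So $\mu$ is a reading that satisfies all $J$ laws and falsifies $\Theta_\Pi$, a contradiction. Hence $\mathrm{rk}_+(M)\le J$.

For the upper bound, let $J=\mathrm{rk}_+(M)$, and let every row of $M$ be a nonnegative combination of the nonnegative vectors $v_1,\dots,v_J$. Take the $J$ laws $\sum_bv_j(b)P(X_b)\ge0$, together with the $4d$ laws expressing the equations (1) with $P$ in place of $\mu$. Every reading that satisfies them satisfies (2), and makes its right side nonnegative. As in Lemma 3.4, it therefore satisfies $\Theta_\Pi$. □

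Together with Lemma 2.4 this yields the reduction announced in the introduction.

**Corollary 4.2.** *Every derivation of $\Theta_\Pi$ in a $K$-bounded calculus has at least $\mathrm{rk}_+(M)/K$ lines.*

## 5 Lower and Upper Bounds

It remains to supply matrices with small presentations and large nonnegative rank. We begin with an elementary example, which already rules out derivations of polynomial length. Identify vectors in $\{0,1\}^n$ with subsets of $\{1,\dots,n\}$, and put
$$B_n(a,b):=1-\sum_ia_ib_i+\sum_{i<j}a_ia_jb_ib_j=\tfrac12\big(|a\cap b|-1\big)\big(|a\cap b|-2\big).$$
This matrix is nonnegative and has a presentation of size $O(n^2)$. Its row $a$ expresses the Bonferroni inequality
$$\sum_{i\in a}P(x_i)-\sum_{i,j\in a,\ i<j}P(x_i\wedge x_j)\le1 .$$
The following bound and its proof are due to Kaibel and Weltge.

**Lemma 5.1** ([KW15])**.** $\mathrm{rk}_+(B_n)\ge(3/2)^n$.

*Proof.* Call a rectangle $U\times V$ of pairs of subsets *good* if it contains no pair with $|a\cap b|=1$. Write $B_n$ as a sum of nonnegative matrices of rank one. Their supports are good rectangles, and together they cover all $3^n$ disjoint pairs. So it suffices to show that a good rectangle contains at most $2^n$ disjoint pairs.

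This is clear for $n=0$. For $n>0$, let $U_0:=\{a\in U:n\notin a\}$ and $U':=\{a\setminus\{n\}:a\in U\}$, and define $V_0,V'$ likewise. The rectangles $U'\times V_0$ and $U_0\times V'$ are good.

Let $(a,b)$ be a disjoint pair over $\{1,\dots,n-1\}$. Its disjoint extensions are $(a,b)$, $(a\cup\{n\},b)$ and $(a,b\cup\{n\})$. The last two cannot both lie in $U\times V$, since then $(a\cup\{n\},b\cup\{n\})$ would too. If two extensions lie in $U\times V$, one of them is therefore $(a,b)$, which then lies in both smaller rectangles. If one extension lies in $U\times V$, then $(a,b)$ lies in at least one smaller rectangle. By induction, $U\times V$ contains at most $2\cdot2^{n-1}$ disjoint pairs. □

By Corollary 4.2, this gives formulae of size $O(n^2)$ that need $\frac12(3/2)^n$ lines in $\mathsf{PL}$. For a nearly linear exponent we use sparser matrices.

Let $G$ be a connected graph with $n$ edges, and let $\chi$ label its vertices with bits whose sum is odd. Let $a$ and $b$ assign to each edge $e$ strings $a_e,b_e\in\{0,1\}^3$, and put
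$$g(\xi,\eta):=\xi_1+\eta_1+\xi_2\eta_2+\xi_3\eta_3\pmod 2 .$$
A vertex $v$ is *violated* if $\sum_{e\ni v}g(a_e,b_e)\not\equiv\chi(v)\pmod2$. By parity, some vertex is always violated. Hence the matrix
$$T_G(a,b):=(\text{number of violated vertices})-1$$
is nonnegative.

**Theorem 5.2** (Göös, Jain and Watson [GJW18, Sect. 2.1, 3.3 and 5])**.** *There is an explicit infinite family of connected graphs $G$ of bounded degree such that $\mathrm{rk}_+(T_G)\ge2^{\Omega(n/\log n)}$, where $n$ is the number of edges of $G$.*

**Theorem 5.3** (Main theorem)**.** *There is an explicit infinite family of valid threshold formulae such that, in every bounded calculus, every derivation of a member of size $N$ has $2^{\Omega(N/\log N)}$ lines. In particular, this holds for the calculus of [FHM90]. It also holds for $\mathsf{PL}$ extended by all linear laws, all cancellation axioms, and any finite set of sound Frege rules.*

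*Proof.* Let $G$ be as in Theorem 5.2. For each vertex $v$ and each assignment $\beta$ to the bits of $b$ on the edges at $v$, let $E_{v,\beta}(b)$ say that $b$ agrees with $\beta$. Let $C_{v,\beta}(a)$ say that $v$ is violated under $a$ and $\beta$. Then
$$T_G(a,b)=\sum_{v,\beta}C_{v,\beta}(a)E_{v,\beta}(b)-1 ,$$
and the last summand is given by the pair $(\top,\top)$. Since the degree is bounded, there are $\Theta(n)$ summands, each of constant size. We obtain a presentation $\Pi$ with $|\Theta_\Pi|=\Theta(n)$.

The first claim now follows from Lemma 3.4, Corollary 4.2 and Theorem 5.2. The calculi listed are bounded by Section 2. □

*Remark* 5.4. In the language of comparative probability, $\mathsf LA$ is written $P(A)\ge P(\neg A)$. The two versions are arithmetically equivalent given $P(A)+P(\neg A)=1$. Rewriting $\Theta_\Pi$ in this way thus changes its law number by only $O(N)$, and Theorem 5.3 holds for the rewritten formulae as well.

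The completeness argument of [FHM90] shows that the bound cannot be improved by more than the logarithm. We recall it, since we need it again below.

**Proposition 5.5** (Upper bound)**.** *Every valid flat formula $A$ of size $N$ has a derivation in $\mathsf{PL}$ with $O(N2^N)$ lines.*

*Proof.* Let $D$ range over the at most $2^N$ complete conjunctions of literals in the variables of $A$. Let $B$ be $\top$ or a formula under $P$ in $A$. Split $P(B)$ along all variables by $\mathsf{Add}$. Each resulting event is equivalent to some $D$ or to $\bot$, and $P(\bot)=0$ follows from $\mathsf{Add}$ and $\mathsf{Eq}$. So in $O(2^N)$ lines we derive that $P(B)$ is the sum of the $P(D)$ over all $D$ that imply $B$.

A reading that satisfies these equations, $\mathsf{Norm}$, and all $P(D)\ge0$ agrees with a probability distribution on the terms of $A$. It therefore satisfies $A$. We conclude by $\mathsf{Arith}$ and $\mathsf{MP}$. □

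## 6 Extensions and Variations

The proof of Theorem 5.3 relies on the fact that events have no access to the row selected in the numerical layer. We first show that the hard formulae become easy once such access is provided. We then turn to two modal logics in which it is likewise missing.

### 6.1 Substitution and Introspection

The *substitution rule* infers $\sigma A$ from $A$. It preserves validity, but it is not a Frege rule. For formulae $A,B$ write
$$R(A,B):=(A\to P(B)=1)\wedge(\neg A\to P(B)=0).$$
The *introspection axioms* are the formulae $R(A,A)$ with $A$ of the form $t\ge t'$. They describe an agent who is certain of her own probabilities [FH94, HM01]. The elimination of variables at the end of the next proof follows Jeřábek's treatment of the modal case [Jeř09].

**Theorem 6.1** (Exponential speed-up)**.** *Every formula $\Theta_\Pi$ of size $N$ has derivations with $O(N^2)$ lines both in $\mathsf{PL}$ with substitution and in $\mathsf{PL}$ with introspection.*

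*Proof.* Derivations in $\mathsf{PL}$ are closed under substitution. By Proposition 5.5, all instances of a fixed valid flat formula therefore have derivations with a constant number of lines. We use this without further mention.

We may assume that every $y_i$ occurs in $\Pi$, so that $m\le N$. Let $q_1,\dots,q_m$ be fresh, and put $R:=\bigwedge_iR(\mathsf Ly_i,q_i)$. We first derive $R\to\Theta_\Pi$ in $\mathsf{PL}$.

If two events have probabilities in $\{0,1\}$, the probability of any Boolean compound of them is given by its truth table. Induction on subformulae thus yields $R\to R(\widehat C_k,C_k(q))$ for all $k$ in $O(N)$ lines. Put
$$G_k:=S_{k-1}\vee S_k\vee(f\wedge E_k\wedge C_k(q)).$$
For $i=0,1$, the equation $P(C_k(q))=i$ implies $P(G_k)=P(F_k^i)$. So a further $O(d)$ lines give

$$R\to(H_k\leftrightarrow\mathsf LG_k)\qquad(1\le k\le d).\tag{4}$$

Under every assignment, $\sum_k(-1)^kG_k=f\cdot M(q,x)\ge0$. That is, at least as many $G_k$ with even index are true as with odd index.

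Pass each of these two lists through a sorting network with $O(d^2)$ comparators, where a comparator replaces $A,B$ by $A\vee B,A\wedge B$. Each comparator provably preserves the sum of the probabilities. The outputs $O_j$ for the odd list and $O'_j$ for the even list say that at least $j$ members of the list are true. Hence $O_j\to O'_j$ is a tautology, and $P(O_j)\le P(O'_j)$ follows in a constant number of lines. In $O(d^2)$ lines we obtain
$$\sum_{k\text{ odd}}P(G_k)\le\sum_{k\text{ even}}P(G_k).$$
The formula $R\to\Theta_\Pi$ is an arithmetical consequence of this inequality and (4).

With introspection, replace each $q_i$ by $\mathsf Ly_i$ throughout this derivation. Then $R$ becomes a conjunction of axioms, and we are done.

With substitution, we remove the conjuncts of $R$ one at a time. Suppose we have derived $R(\mathsf Ly_i,q_i)\to B$, where $q_i$ does not occur in $B$. Substituting $\top$ for $q_i$ yields $\mathsf Ly_i\to B$, and substituting $\bot$ yields $\neg\mathsf Ly_i\to B$. Thus $B$ follows in a constant number of lines. □

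### 6.2 The Logics K5 and KD5

Six of the fifteen logics in the modal cube are contained in S4. For these, Hrubeš's lower bound applies, and substitution Frege systems are exponentially stronger than extended Frege systems [Hru09, Jeř09]. The two kinds of system are polynomially equivalent for the five logics containing KB, and for K45 and KD45, which have finite depth and width [Jeř09]. This leaves K5 and KD5.

A rooted Euclidean frame may have a root that sees only part of a cluster [Nag81]. We treat root and cluster as separate layers, as in the grafted hypersequents of Kuznets and Lellmann [KL16]. The cluster has no access to the part selected by the root, and this lets us apply Hrubeš's closure argument.

We work with the calculus for KD5 that has all tautologies, the axioms
$$(\mathsf K)\ \ \Box(A\to B)\to(\Box A\to\Box B),\qquad(\mathsf D)\ \ \neg\Box\bot,\qquad(\mathsf 5)\ \ \neg\Box\neg\Box A\to\Box A,$$
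modus ponens, and necessitation. A lower bound on its number of lines transfers, up to a polynomial, to the size of Frege and extended Frege proofs for both K5 and KD5 [Jeř09].

**Lemma 6.2** (Monotone interpolation)**.** *Let $p=p_1,\dots,p_m$, $r$ and $s$ be disjoint lists of variables. Let $\alpha(p,r)$ and $\beta(p,s)$ be propositional, with $\alpha$ in negation normal form and positive in $p$. If $\alpha(\Box p,r)\to\Box\beta(p,s)$ has a derivation with $\ell$ lines, then there is a monotone circuit $Q(p)$ of size $O((\ell+m)^4)$ such that $\alpha\to Q$ and $Q\to\beta$ are tautologies.*

*Proof.* Let $W$ be the Kripke model whose worlds are all assignments to $p,r,s$ and the other variables of the derivation, with every world accessible from every world. Write $[A]\subseteq W$ for the truth set of $A$. The model is serial and Euclidean, so every line has truth set $W$.

Let $\mathcal S$ consist of $W$, $[\beta]$, all $[p_i]$, and the sets $[A]$, $[A\to B]$, $[B]$ for every instance of $\mathsf K$ in the derivation. For $a\in\{0,1\}^m$, let $\mathcal F_a$ be the least subfamily of $\mathcal S$ such that

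- $W\in\mathcal F_a$, and $[p_i]\in\mathcal F_a$ whenever $a_i=1$;
- if $X,Y\in\mathcal F_a$, $Z\in\mathcal S$ and $X\cap Y\subseteq Z$, then $Z\in\mathcal F_a$.

Put $Q(a)=1$ iff $[\beta]\in\mathcal F_a$. The closure is reached in $|\mathcal S|$ rounds, each computed by $O(|\mathcal S|^3)$ monotone gates. This gives the size bound. Every member of $\mathcal F_a$ contains all worlds with $p=a$. Hence $Q\to\beta$ is a tautology, and $\varnothing\notin\mathcal F_a$.

Suppose now that $\alpha(a,c)$ is true. Evaluate modal formulae propositionally, giving $r$ the value $c$, the other variables arbitrary values, and making $\Box A$ true iff $[A]\in\mathcal F_a$. The instances of $\mathsf K$ in the derivation are true by the closure condition. Axiom $\mathsf D$ is true because $\varnothing\notin\mathcal F_a$. Conclusions of necessitation are true because $W\in\mathcal F_a$.

For axiom $\mathsf 5$ there are two cases. If $[A]=W$, its consequent is true. Otherwise $[\neg\Box A]=W$, so its antecedent is false.

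Thus every line is true, including the last. Since $\Box p_i$ is true whenever $a_i=1$, positivity shows that $\alpha(\Box p,r)$ is true. Hence $\Box\beta$ is true, that is, $Q(a)=1$. □

**Theorem 6.3** (Lower bounds for K5 and KD5)**.** *There are theorems of K of size $n^{O(1)}$ that need $2^{\Omega(n^{1/4})}$ lines in Frege systems for K5 and KD5, but have substitution Frege proofs of polynomial size in K.*

*Proof.* Let $p$ describe a graph on $n$ vertices, and let $k=\lfloor\sqrt n\rfloor$. We use the standard clique–colouring formulae, as in [Hru09]: $\alpha(p,r)$ says that $r$ enumerates a clique of size $k+1$, and $\beta(p,s)$ says that $s$ is not a proper $k$-colouring. Alon and Boppana [AB87] showed that a monotone circuit accepting all graphs with such a clique and rejecting all $k$-colourable graphs has size $2^{\Omega(n^{1/4})}$. The lower bound follows from Lemma 6.2.

For the upper bound, let $r'$ be fresh. The tautology $\alpha(p,r')\to\beta(p,s)$ reduces to the pigeonhole principle, and so has classical Frege proofs of polynomial size [Bus87]. Put
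$$R_j:=(r_j\to\Box r'_j)\wedge(\neg r_j\to\Box\neg r'_j).$$
Induction on the negation normal form of $\alpha$ gives a polynomial-size proof in K of
$$\bigwedge_jR_j\wedge\alpha(\Box p,r)\to\Box\alpha(p,r').$$
By necessitation and $\mathsf K$, we may replace the consequent by $\Box\beta(p,s)$. Finally, remove each $R_j$ by substituting $\top$ and $\bot$ for $r'_j$, as in Theorem 6.1. □

Combining this with the results of Hrubeš and Jeřábek quoted above, we obtain the complete picture.

**Corollary 6.4** (The modal cube)**.** *For a logic of the modal cube, extended Frege and substitution Frege systems are polynomially equivalent if the logic contains KB or K45. Otherwise substitution Frege has an exponential speed-up.*

## 7 Conclusion

We have shown that the worst-case number of lines needed to derive a valid flat formula of size $N$ from the axioms of probability lies between $2^{\Omega(N/\log N)}$ and $2^{O(N)}$. The lower bound needs no complexity assumption and survives the addition of any finite set of sound schematic rules. It counts only the linear laws that a derivation invokes, and for our formulae this number is a nonnegative rank up to a linear term. Substitution and introspection each give an exponential speed-up. Separating a root from its cluster in a similar way yields exponential lower bounds for K5 and KD5.

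**Future work.** We have not closed the logarithmic gap in the exponent. By Corollary 4.2, it would suffice to find matrices of nonnegative rank $2^{\Omega(n)}$ with presentations of size $O(n)$. Bounds of this order for other linear formulations appear in the recent preprint [Exp26], but we have not established that the matrices involved have such presentations. We also leave open lower bounds for calculi with substitution, with introspection, or with the polarisation rule studied in [IIMM24], which introduces fresh variables and is not a Frege rule.
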